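# A short proof that skew polynomial extensions preserve differential smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeziński and Lomp showed that an integrable differential calculus on an algebra $R$, finitely generated over $R$ and compatible with an automorphism $\sigma$, extends to $R[z;\sigma]$ and $R[z^{\pm1};\sigma]$. They deduced that differential smoothness passes to these rings when the Gelfand–Kirillov dimension increases by one. We give a short proof from the definitions. It also repairs the smoothness assertion in positive characteristic: that assertion holds exactly when the ground field is not algebraic over a finite field. Finally, we show that finite generation is unnecessary for affine $R$, and we remove the projectivity hypothesis from the companion result on tensor products.

## 1. Definitions and results

Algebras are associative and unital over a field $\mathbb F$. We use the definitions of [BS], in the form given in [BL, §2].

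A *calculus* on $R$ is a differential graded algebra $(\Omega,d)$ with $\Omega^0=R$ that is generated as an algebra by $R$ and $dR$. Since $(da)b=d(ab)-a\,db$, this is equivalent to the usual density condition $\Omega^k=R\,dR\cdots dR$. The calculus is *connected* if $\ker(d|_R)=\mathbb F$. It has *dimension $N$* if $\Omega^N\ne0$ and $\Omega^k=0$ for $k>N$. A *volume form* is then an element $v$ that freely generates $\Omega^N$ both as a left and as a right $R$-module.

Write $\pi_v(vr)=r$. A calculus with a volume form $v$ is *integrable* if all the maps
$$\Omega^{N-j}\to\operatorname{Hom}_R(\Omega^j,R),\qquad \gamma\mapsto\pi_v(\gamma\,\cdot\,),$$
are bijective. Here $\operatorname{Hom}$ refers to right modules. As $\pi_v:\Omega^N\to R$ is an isomorphism of right modules, this says exactly:

> **(PD)** Every right $R$-linear map $\Omega^j\to\Omega^N$ is left multiplication by a unique element of $\Omega^{N-j}$.

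Components of negative degree are zero, so (PD) holds trivially for $j<0$ and for $j>N$. An affine algebra $R$ is *differentially smooth* if it has a connected integrable calculus of dimension $\operatorname{GKdim}R$.

**Theorem 1.** *Let $(\Omega,d)$ be an $N$-dimensional integrable calculus on $R$ that is finitely generated as a right $R$-module. Let $\sigma$ be a degree-preserving automorphism of $\Omega$ commuting with $d$. Let $A=R[z;\sigma]$ or $A=R[z^{\pm1};\sigma]$.*

*(a) The calculus $(\Omega,d)$ extends to an $(N+1)$-dimensional integrable calculus $(E,D)$ on $A$.*

*(b) Suppose $\mathbb F$ is not algebraic over a finite field, as is the case in characteristic zero. Then one can arrange that $\ker(D|_A)=\ker(d|_R)$. In particular, if $R$ is differentially smooth with respect to $\Omega$ and $\operatorname{GKdim}A=\operatorname{GKdim}R+1$, then $A$ is differentially smooth.*

### Previous work

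Theorem 1 is the main theorem of Brzeziński and Lomp [BL, Theorem 4.1], except that they place no condition on $\mathbb F$ in (b). Their proof of connectedness uses the fact that a polynomial with zero derivative is constant, so it is valid only in characteristic zero. The condition in (b) is necessary: Proposition 2 shows that the assertion is false over every field we exclude.

The proof in [BL] is the only one I know of in this generality. It has four parts:

1. A case-by-case verification of the Leibniz rule (Lemma 4.2).
2. A construction of the twisting automorphism of the new volume form (Lemma 4.3).
3. A twisted base-change isomorphism for dual modules (Lemma 4.4 and Corollary 4.5).
4. A comparison of the old and new duality maps, using a cocycle of units defined by $\sigma^i(v)=v_iv$, three auxiliary isomorphisms and two commutative diagrams.

There are convenient criteria for integrability in terms of dual bases [BS, Lemma 2.7] and exterior-type bases [RR, Lemma 3.1]. They apply only when the modules of forms are projective, which Theorem 1 does not assume.

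### What is new

The proof in Section 2 is self-contained and rests on two simplifications.

* We write the differential using the logarithmic form $\tau=(Dz)z^{-1}$, which graded-commutes with $\Omega$ for every $\sigma$. Part 1 reduces to one scalar identity.
* We let dual maps take values in the top forms, as in (PD), and we write $z$ and $Dz$ to the *left* of their coefficients. The coefficients of a right linear map are then right linear with no twist, and we never need to know how $\sigma$ acts on $v$. The twisting automorphism, the base-change lemma, the cocycle, the auxiliary isomorphisms and the diagrams are no longer needed.

Our calculus depends on a scalar $q$, and for $q=1$ it is the calculus of [BL]. The parameter comes from Jackson's $q$-derivative, which appears for one variable in the proof of [BL, Corollary 3.3]. For related calculi on smash products see [PS]. Like [BL], we separate the forms with and without $Dz$, and use finite generation to bound the powers of $z$.

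Sections 3 and 4 contain the counterexample and the strengthenings mentioned in the abstract. To my knowledge these are also new. They are not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

Fix $q\in\mathbb F^\times$. For $n\in\mathbb Z$ put $[n]=n$ if $q=1$, and $[n]=(q^n-1)/(q-1)$ otherwise. Then
$$[m+n]=[m]+q^m[n].$$
For part (a), and for the whole theorem in characteristic zero, one may take $q=1$.

### Step 1. The calculus

Let $\Lambda=\Omega\oplus\Omega\tau$ be the graded tensor product of $\Omega$ with the exterior algebra on one closed generator $\tau$ of degree one. Thus $\tau^2=0$, $d\tau=0$ and $\lambda\tau=(-1)^{|\lambda|}\tau\lambda$ for homogeneous $\lambda\in\Lambda$. Extend $\sigma$ by $\sigma(\tau)=q\tau$, and form $L=\Lambda[z^{\pm1};\sigma]$ with $z$ in degree zero.

Since $d$ commutes with $\sigma$, its coefficientwise extension $d(\lambda z^n)=(d\lambda)z^n$ is a square-zero graded derivation of $L$. Define a linear map $D$ by
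$$Da=da+[m]\,\tau a\qquad(a\in\Lambda z^m).\tag{1}$$
For homogeneous $a\in\Lambda z^m$ we have $a\tau=(-1)^{|a|}q^m\tau a$. Hence, for $b\in\Lambda z^n$,
$$[m+n]\,\tau ab=([m]\,\tau a)\,b+(-1)^{|a|}a\,([n]\,\tau b).$$
So $D$ is a graded derivation. Also $D^2=0$, because $d^2=0$, $\tau^2=0$ and $d(\tau a)=-\tau\,da$.

The element $\xi=Dz=\tau z$ satisfies
$$\xi\omega=(-1)^{|\omega|}\sigma(\omega)\,\xi\quad(\omega\in\Omega\text{ homogeneous}),\qquad z\xi=q\,\xi z,\qquad \xi^2=0.\tag{2}$$
From now on $n$ ranges over the integers $n\ge0$ in the polynomial case, and over $\mathbb Z$ in the Laurent case. Inside $L$ put
$$B=\bigoplus_n\Omega z^n=\bigoplus_n z^n\Omega,\qquad E=B\oplus B\xi .$$
The last sum is direct and $b\mapsto b\xi$ is injective on $B$, because $L$ is free on $1,\tau$ over $\Omega[z^{\pm1};\sigma]$ and $z$ is a unit of $L$.

By (2), $B\xi=\xi B$, and $E$ is the subalgebra generated by $\Omega$, $z$, $\xi$ and, in the Laurent case, $z^{-1}$. It is stable under $D$, since
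$$D|_\Omega=d,\qquad Dz=\xi,\qquad D\xi=0,\qquad D(z^{-1})=-z^{-1}\xi z^{-1}.$$
It is generated by $E^0=A$ and $DA$, and its graded components are $E^k=B^k\oplus B^{k-1}\xi$. Thus $E$ is a calculus on $A$ extending $\Omega$, with top component $E^{N+1}=B^N\xi\neq0$.

### Step 2. The volume form

Let $v$ be a volume form of $\Omega$. Since
$$B^N=\bigoplus_n vRz^n=\bigoplus_n z^nRv,$$
the element $v$ freely generates $B^N$ over $A$ on each side. By (2), $\xi a=\rho(a)\xi$ for $a\in A$, where $\rho$ is the linear bijection $rz^n\mapsto q^{-n}\sigma(r)z^n$. Therefore both $a\mapsto av\xi$ and $a\mapsto v\xi a=v\rho(a)\xi$ are bijections $A\to E^{N+1}$. So $v\xi$ is a volume form.

### Step 3. Duality

We first show:

> $(*)$ Every right $R$-linear map $g:\Omega^j\to E^{N+1}$ is left multiplication by a unique element of $B^{N-j}\xi$.

By (2), each element of $B^i\xi$ is uniquely a finite sum $\sum_n z^n\xi\,\omega_n$ with $\omega_n\in\Omega^i$. So we may write
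$$g(\omega)=\sum_n z^n\xi\,g_n(\omega)$$
with right $R$-linear maps $g_n:\Omega^j\to\Omega^N$. All but finitely many $g_n$ vanish on a finite generating set of $\Omega^j$, and hence vanish identically. By (PD), $g_n$ is left multiplication by a unique $\omega_n\in\Omega^{N-j}$. The finite sum $\sum_n z^n\xi\,\omega_n$ is then the unique element required in $(*)$.

Now let $f:E^k\to E^{N+1}$ be right $A$-linear. Each $\gamma\in E^{N+1-k}$ is uniquely of the form $\alpha\xi+\beta$, with $\alpha\in B^{N-k}$ and $\beta\in B^{N+1-k}$. The right $A$-module $E^k$ is generated by $\Omega^k$ and $\xi\Omega^{k-1}$. Since $B^{N+1}=0$ and $\xi^2=0$, the map $f$ is left multiplication by $\gamma$ if and only if
$$f(\omega)=\alpha\xi\,\omega\quad(\omega\in\Omega^k),\qquad f(\xi\eta)=\beta\xi\,\eta\quad(\eta\in\Omega^{k-1}).$$
By $(*)$, the first condition holds for exactly one $\alpha$, and the second for exactly one $\beta$. So $E$ satisfies (PD), which proves (a).

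### Step 4. Connectedness

Under the hypothesis of (b), take $q=1$ in characteristic zero, and take $q$ transcendental over $\mathbb F_p$ in characteristic $p$. Then $[n]\neq0$ for $n\ne0$. By (1),
$$D\Big(\sum_n r_nz^n\Big)=\sum_n\big(dr_n+[n]\,r_n\tau\big)z^n\qquad(r_n\in R).$$
This vanishes if and only if $r_n=0$ for all $n\neq0$ and $dr_0=0$. Hence $\ker(D|_A)=\ker(d|_R)$.

Under the remaining hypotheses of (b), $A$ is affine of Gelfand–Kirillov dimension $N+1$, and $E$ is a connected integrable calculus of that dimension. So $A$ is differentially smooth. ∎

## 3. The condition on the field is necessary

The algebra $R=\mathbb F$ is differentially smooth with respect to $\Omega=\mathbb F$, with $N=0$ and $v=1$. With $\sigma=\mathrm{id}$ it satisfies all the hypotheses of [BL, Theorem 4.1]. The following proposition therefore refutes the smoothness assertion over every field excluded in Theorem 1(b).

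**Proposition 2.** *If $\mathbb F$ is algebraic over $\mathbb F_p$, then neither $\mathbb F[z]$ nor $\mathbb F[z^{\pm1}]$ is differentially smooth.*

*Proof.* Let $A$ be either algebra, so that $\operatorname{GKdim}A=1$. Take any one-dimensional calculus on $A$ with a volume form $w$. The rule $aw=w\theta(a)$ defines an automorphism $\theta$ of $A$. It has the form $z\mapsto sz+t$ in the polynomial case and $z\mapsto sz^{\pm1}$ in the Laurent case. The coefficients lie in a finite field, so $\theta$ has finite order $m$.

The polynomial $\prod_{i=0}^{m-1}(T-\theta^i(z))\in A[T]$ has $\theta$-invariant coefficients. It has the transcendental element $z$ as a root, so some coefficient $c$ is not a scalar. This $c$ commutes with $w$ and with $A$, and hence with $dc\in wA$. Thus $d(c^p)=p\,c^{p-1}dc=0$, although $c^p\notin\mathbb F$. The calculus is not connected. ∎

## 4. Two strengthenings

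### Finite generation is unnecessary for affine algebras

Section 2 used finite generation only once, in Step 3, and only through the following consequence.

> **(F)** Let $(g_i)$ be a family of right $R$-linear maps $\Omega^j\to\Omega^N$ such that, for each $\omega$, only finitely many $g_i(\omega)$ are nonzero. Then only finitely many $g_i$ are nonzero.

**Theorem 3.** *Every integrable calculus on an affine algebra $R$ satisfies* (F). *Hence Theorem 1 holds for affine $R$ without the finite generation hypothesis. In particular, that hypothesis can always be omitted from the smoothness assertion.*

*Proof.* Suppose infinitely many $g_i$ are nonzero. Choose inductively members $h_0,h_1,\dots$ of the family and elements $\omega_0,\omega_1,\dots$ of $\Omega^j$ such that
$$h_s(\omega_s)\ne0,\qquad h_t(\omega_s)=0\quad(t>s).$$
This is possible because each $\omega_s$ excludes only finitely many members from later choices.

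The sum $\sum_s c_sh_s$ is pointwise finite for every sequence of scalars $(c_s)$. So we obtain a linear map
$$\mathbb F^{\mathbb N}\to\operatorname{Hom}_R(\Omega^j,\Omega^N)\cong\Omega^{N-j}.$$
It is injective, as one sees by evaluating at $\omega_s$ for the least $s$ with $c_s\neq0$.

The algebra $\Omega$ is generated by the finitely many generators of $R$ and their differentials, so it has at most countable dimension over $\mathbb F$. But $\mathbb F^{\mathbb N}$ has uncountable dimension. For finite or countable $\mathbb F$ this follows by cardinality. For uncountable $\mathbb F$ it follows from the linear independence of the sequences $(1,c,c^2,\dots)$, $c\in\mathbb F$. This is a contradiction. ∎

### Tensor products

The next result is [BL, Proposition 3.1 and Corollary 3.2] when both calculi are finitely generated and projective. Projectivity is not needed.

**Theorem 4.** *Let $\Omega$ and $\Gamma$ be integrable calculi on $R$ and $S$, of dimensions $N$ and $M$. Suppose each is either finitely generated as a right module or a calculus on an affine algebra. Then the graded tensor product $\Omega\otimes\Gamma$ is an integrable calculus on $R\otimes S$, and it is connected if both factors are.*

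*In particular, if $R$ and $S$ are differentially smooth and $\operatorname{GKdim}(R\otimes S)=\operatorname{GKdim}R+\operatorname{GKdim}S$, then $R\otimes S$ is differentially smooth.*

*Proof.* The differential graded algebra $\Omega\otimes\Gamma$ is generated by $R$, $S$, $dR$ and $dS$. Its top component is $\Omega^N\otimes\Gamma^M$, and the tensor product of two volume forms is a volume form.

Both factors satisfy (F). Expanding in a basis of any vector space $W$, we deduce from (F) and (PD) that multiplication gives an isomorphism
$$\Omega^{N-i}\otimes W\cong\operatorname{Hom}_R(\Omega^i,\Omega^N\otimes W),$$
natural in $W$. The same holds for $\Gamma$. Hence
$$\begin{aligned}
\Omega^{N-i}\otimes\Gamma^{M-j}
&\cong\operatorname{Hom}_R(\Omega^i,\Omega^N\otimes\Gamma^{M-j})\\
&\cong\operatorname{Hom}_R\big(\Omega^i,\operatorname{Hom}_S(\Gamma^j,\Omega^N\otimes\Gamma^M)\big)\\
&\cong\operatorname{Hom}_{R\otimes S}(\Omega^i\otimes\Gamma^j,\Omega^N\otimes\Gamma^M).
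\end{aligned}$$
Up to the sign $(-1)^{i(M-j)}$, the composite sends an element to left multiplication by it. Every other summand $\Omega^a\otimes\Gamma^b$ of total degree $N+M-i-j$ annihilates $\Omega^i\otimes\Gamma^j$, because $a+i>N$ or $b+j>M$. Summing over $i+j=k$ gives (PD) in degree $k$.

Finally, if both factors are connected, the kernel of the differential on $R\otimes S$ is $(\mathbb F\otimes S)\cap(R\otimes\mathbb F)=\mathbb F$. ∎
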